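\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Interpolation of the Hardy-Lorentz Spaces\\ without Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Abu-Shammala and Torchinsky that
$H^{p,q}(R^n)$ is a real interpolation space between $H^{p,q_1}(R^n)$ and
$H^{p,q_2}(R^n)$, $0<q_1<q<q_2\le\infty$. An explicit formula turns any
splitting of the maximal function of a distribution into a splitting of
the distribution itself, with pointwise bounds.
\end{abstract}

A distribution belongs to the Hardy-Lorentz space $H^{p,q}$ when its
maximal function belongs to $L^{p,q}$, so one expects the two scales to
interpolate alike. The obstacle is that a function can be cut along any
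measurable set, and a distribution in $H^{p,q}$ cannot. Abu-Shammala and
Torchinsky overcame it and proved that, for $0<p\le1$ and
$0<q_1<q<q_2\le\infty$,
\[(H^{p,q_1},H^{p,q_2})_{\eta,q}=H^{p,q}\,,\quad
1/q=(1-\eta)/q_1+\eta/q_2\,,\]
see \cite[Theorem 2.5]{AT}. They decompose a distribution into atoms,
regroup the levels of the decomposition by means of Holmstedt's formula,
and estimate the two resulting sums with a reconstruction theorem.

The aim of this note is to prove their theorem directly. We show that if
the non-tangential maximal function satisfies $Nf\le g+h$, then
$f=f_1+f_2$, where $Nf_1$ and $Nf_2$ are dominated at every point by
Hardy-Littlewood maximal functions of $g$ and $h$, respectively. The
pieces are obtained by inserting a weight in a reproducing formula, and
the estimate consists of a geometric series and a telescoping sum. No
level sets, Whitney cubes, partitions of unity or atoms are involved.

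Section 1 collects two classical facts about Lorentz spaces and
introduces the weight. Section 2 contains the splitting, and then the
interpolation theorem, which follows from it in a few lines.

\section{The Lorentz spaces}
For $0<p<\infty$ and $0<q\le\infty$, let $\|g\|_{p,q}$ be the
$L^q(dt/t)$ quasinorm of $t^{1/p}g^*(t)$, where $g^*$ is the
non-increasing rearrangement of $g$. It defines the space
$L^{p,q}=L^{p,q}(R^n)$, and $L^{p,q}\subseteq L^{p,\infty}$. For a
compatible couple of quasinormed spaces we write
\[K(t,f;A_1,A_2)=\inf_{f=f_1+f_2}\big(\|f_1\|_{A_1}+t\,\|f_2\|_{A_2}\big)\,,\]
with value $\infty$ if $f\notin A_1+A_2$. The quasinorm of $f$ in
$(A_1,A_2)_{\eta,q}$ is the $L^q(dt/t)$ quasinorm of
$t^{-\eta}K(t,f;A_1,A_2)$.

The first fact we need is that, for $0<q_1<q<q_2\le\infty$,
\begin{equation}\label{lor}
(L^{p,q_1},L^{p,q_2})_{\eta,q}=L^{p,q}\,,\quad
1/q=(1-\eta)/q_1+\eta/q_2\,,
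\end{equation}
with equivalent quasinorms, see \cite[Theorem 5.3.1]{BL}. The second is
the Hardy-Littlewood maximal theorem in Lorentz spaces, applied to
$|g|^r$: if
\[M_rg(x)=\sup_{B\ni x}\Big(\frac1{|B|}\int_B|g|^r\Big)^{1/r},\]
the supremum being taken over open balls, then
\begin{equation}\label{HL}
\|M_rg\|_{p,q}\le c\,\|g\|_{p,q}\,,\quad 0<r<p<\infty\,,\ 0<q\le\infty\,.
\end{equation}

We now define the weight. Let $0<r<p$, and let $g,h\in L^{p,\infty}$ be
non-negative and not both zero a.e. For a ball $B$ put
\[a(B)=\sup_{B'\supseteq B}\Big(\frac1{|B'|}\int_{B'}g^r\Big)^{1/r},\quad
b(B)=\sup_{B'\supseteq B}\Big(\frac1{|B'|}\int_{B'}h^r\Big)^{1/r},\]
where $B'$ runs over balls, and $s(B)=a(B)+b(B)$. Clearly $s(B)>0$, and
\begin{equation}\label{aM}
a(B)\le M_rg(x)\,,\quad b(B)\le M_rh(x)\,,\quad x\in B\,,
\end{equation}
so that $s(B)<\infty$ by \eqref{HL}. The weight is
\[\theta(B)=\rho\Big(\frac{a(B)}{s(B)}\Big)\,,\quad\text{where}\quad
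\rho(\tau)=\min\big(1,\max(0,3\tau-1)\big)\,.\]
Since $\rho(1-\tau)=1-\rho(\tau)$, exchanging $g$ and $h$ replaces
$\theta$ by $1-\theta$. Below, $\lambda B$ is the ball concentric with
$B$ and $\lambda$ times its radius.

\begin{lemma}\label{weight}
Let $B\subseteq B'$ be balls and $\lambda\ge1$.
\begin{enumerate}[\rm (i)]
\item $a(B')\le a(B)\le\lambda^{n/r}a(\lambda B)$, and the same holds for
$b$ and $s$.
\item If $\theta(B)\ne0$, then $s(B)\le3\,a(B)$.
\item $s(B)\,|\theta(B)-\theta(B')|\le3\,\big(s(B)-s(B')\big)$.
\item For each $t>0$, $\theta(B(y,t))$ is a continuous function of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality in (i) is clear. For the second, if a ball $B''$
contains $B$, then $\lambda B''$ contains $\lambda B$, and the mean of
$g^r$ on $B''$ is at most $\lambda^n$ times its mean on $\lambda B''$.
Part (ii) holds because $\rho$ vanishes on $[0,1/3]$. For (iii), use
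primes for the values at $B'$ and write
\[s\,\Big(\frac as-\frac{a'}{s'}\Big)=(a-a')-\frac{a'}{s'}\,(s-s')\,.\]
By (i) this is the difference of two numbers in $[0,s-s']$, and $\rho$
has Lipschitz constant $3$. Finally, if $|y-y'|\le\varepsilon t$, then
(i) gives $a(B(y,t))\le(1+\varepsilon)^{n/r}a(B(y',t))$, and likewise for
$s$; by symmetry in $y$ and $y'$, (iv) follows.
\end{proof}

\section{The Hardy-Lorentz spaces $H^{p,q}$}
Let $\varphi$ be a smooth, compactly supported function with non-zero
integral, and $\varphi_t(x)=t^{-n}\varphi(x/t)$. The space $H^{p,q}$
consists of the tempered distributions $f$ for which
\[Nf(x)=\sup_{|x-y|<t}|f*\varphi_t(y)|\]
lies in $L^{p,q}$, and $\|f\|_{H^{p,q}}=\|Nf\|_{p,q}$. As usual, another
such $\varphi$, or the radial maximal function in place of $Nf$, gives
the same space with an equivalent quasinorm, see \cite{FS} for $p=q$ and
\cite[Section 4]{LYY} in general. This basic fact, which also underlies
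\cite{AT}, is used here only to choose a convenient $\varphi$.

Fix $0<r\le1$ and an integer $L>n/r$. We take $\varphi$ supported in
$B(0,1/4)$ with $\widehat\varphi(\xi)=1+O(|\xi|^L)$ as $\xi\to0$. For
instance, let $\widehat\varphi=1-(1-\widehat\omega)^L$, where $\omega$ is
smooth, supported in $B(0,1/(4L))$, and has integral $1$. For integer $j$
put
\[\Phi_j=\varphi_{2^{-j}}\,,\quad\Psi_j=\Phi_{j+1}-\Phi_j\,.\]
These kernels are supported in $B(0,2^{-j}/4)$ and bounded in $L^1$. The
moments of $\Psi_j$ of order less than $L$ vanish, so Taylor's formula
gives, for every Schwartz function $\zeta$,
\begin{equation}\label{taylor}
\|\Psi_j*\zeta\|_1\le c\,2^{-jL}\sum_{|\alpha|=L}\|D^\alpha\zeta\|_1\,.
\end{equation}

Calder\'on decomposed distributions by restricting a reproducing formula
to regions above the level sets of $Nf$, see \cite{C}, and Vasilyev
applied that method to $K$-closedness, see \cite{V}. The discrete formula
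used below, the proof of its convergence, and the use of its telescoping
are taken from the work of Dekel, Kerkyacharian, Kyriazis and Petrushev
on the atomic decomposition, see \cite{DKKP}. Weighting the increments by
a function of increasing majorants is in the spirit of Garsia's
martingale transforms, see \cite{G}, and pointwise splittings against two
regular majorants are familiar for analytic Hardy spaces, see
\cite{K}. We have not found the following statement in the literature.

\begin{theorem}\label{split}
Let $f\in H^{p,\infty}$ for some $r<p<\infty$, and suppose that
$Nf\le g+h$ a.e., with $g,h$ non-negative and measurable. Then
$f=f_1+f_2$, where $f_1,f_2$ are tempered distributions and
\[Nf_1(x)\le c\,M_rg(x)\,,\quad Nf_2(x)\le c\,M_rh(x)\,,\quad x\in R^n\,.\]
The constant $c$ depends only on $n$, $r$, $L$ and $\varphi$.
\end{theorem}

\begin{proof}
We may assume that $f\ne0$ and, replacing $g$ and $h$ by their minima
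with $Nf$, that $g,h\in L^{p,\infty}$. Let $a,b,s,\theta$ be as in
Section 1, and put
\[u_j=\Phi_j*f\,,\quad v_j=\Phi_j*u_j\,,\quad w_j=u_{j+1}+u_j\,,\quad
\theta_j(y)=\theta(B(y,2^{-j}))\,.\]
Then $\Psi_j*w_j=v_{j+1}-v_j$.

By definition, $Nf\ge|u_j(y)|$ throughout $B=B(y,2^{-j})$. This has two
consequences. First, $\|u_j\|_\infty\le c\,2^{jn/p}\|Nf\|_{p,\infty}$.
Second, averaging $(Nf)^r\le g^r+h^r$ over $B$ gives
$|u_j(y)|^r\le a(B)^r+b(B)^r$, whence, by Lemma \ref{weight}(i),
\begin{equation}\label{size}
|u_j(y)|+|u_{j+1}(y)|\le c\,s(B(y,2^{-j}))\,.
\end{equation}

Define
\[f_1=\sum_j\Psi_j*(\theta_jw_j)\,,\quad
f_2=\sum_j\Psi_j*\big((1-\theta_j)w_j\big)\,.\]
Since $\|w_j\|_\infty=O(2^{jn/p})$, the sums over $j\le0$ converge
uniformly, and, by \eqref{taylor} and $L>n/p$, the sums over $j>0$
converge as tempered distributions. Also, $v_j\to f$ as $j\to\infty$, and
$v_j\to0$ uniformly as $j\to-\infty$. Thus
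$f_1+f_2=\sum_j(v_{j+1}-v_j)=f$.

By the symmetry between $g$ and $h$ it suffices to estimate $Nf_1$. Write
$d_j=\Psi_j*(\theta_jw_j)$. Fix $x$, $x'$ and $t$ with $|x-x'|<t$, and let
$m$ be the largest integer with $2^{-m}\ge8t$. We bound the contributions
of $j>m$ and of $j\le m$ to
$f_1*\varphi_t(x')=\sum_jd_j*\varphi_t(x')$.

\medskip
\emph{The terms $j>m$.} Here $2^{-j}<8t$, so $\Psi_j*\varphi_t$ is
supported in $B(0,3t)$, and only the values $\theta_j(y)w_j(y)$ with
$|y-x|<4t$ enter into $d_j*\varphi_t(x')$. For these $y$, \eqref{size},
Lemma \ref{weight}(ii), (i), and \eqref{aM} give
\[|\theta_j(y)w_j(y)|\le c\,a(B(y,2^{-j}))
\le c\,(2^jt)^{n/r}a(B(y,8t))\le c\,(2^jt)^{n/r}M_rg(x)\,.\]
By \eqref{taylor}, $\|\Psi_j*\varphi_t\|_1\le c\,(2^jt)^{-L}$, and
therefore
\[\sum_{j>m}|d_j*\varphi_t(x')|\le
c\,M_rg(x)\sum_{2^jt>1/8}(2^jt)^{n/r-L}\le c\,M_rg(x)\,.\]

\medskip
\emph{The terms $j\le m$.} As $\varphi_t(x'-\cdot)$ is supported in
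$B(x,2t)$, it is enough to show that
\begin{equation}\label{goal}
\Big|\sum_{j\le m}d_j(z)\Big|\le c\,M_rg(x)\,,\quad z\in B(x,2t)\,.
\end{equation}
Put $B_j=B(x,2^{-j})$, $s_j=s(B_j)$ and $\tau_j=\theta(B_j)$; the
sequence $s_j$ is non-decreasing. Let $j\le m$. Since $|z-x|<2^{-j}/4$,
the kernels $\Phi_j(z-y)$ and $\Phi_{j+1}(z-y)$ vanish unless
$y\in B_{j+1}$, and for such $y$,
\begin{equation}\label{nest}
B_{j+1}\subseteq B(y,2^{-j})\subseteq B_{j-1}\,.
\end{equation}
Hence, by \eqref{size} and Lemma \ref{weight}(i), (iii), for
$y\in B_{j+1}$,
\begin{gather*}
|w_j(y)|+|v_j(z)|+|v_{j+1}(z)|\le c\,s_{j+1}\,,\\
s_{j+1}\,|\theta_j(y)-\tau_{j+1}|\le3\,(s_{j+1}-s_{j-1})\,.
\end{gather*}
The last estimate applies in particular to $\theta_j(x)=\tau_j$. Now,
since $\Psi_j*w_j=v_{j+1}-v_j$, we have
\[d_j(z)=\tau_{j+1}v_{j+1}(z)-\tau_jv_j(z)+e_j\,,\]
where
\[e_j=(\tau_j-\tau_{j+1})\,v_j(z)
+\int\Psi_j(z-y)\big(\theta_j(y)-\tau_{j+1}\big)w_j(y)\,dy\,,\]
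and the two estimates above give $|e_j|\le c\,(s_{j+1}-s_{j-1})$. Both
the main terms and these bounds telescope, so for every $J\le m$,
\begin{equation}\label{tele}
\Big|\sum_{j\le J}d_j(z)\Big|\le|v_{J+1}(z)|+c\,(s_{J+1}+s_J)
\le c\,s_{J+1}\,.
\end{equation}

Choose for $J$ the largest $j\le m$ with $d_j(z)\ne0$; if there is none,
\eqref{goal} is trivial. Then the sums in \eqref{goal} and \eqref{tele}
are equal, and $\theta(B)\ne0$ for some ball $B=B(y,2^{-J})$ with
$y\in B_{J+1}$. By \eqref{nest}, $x\in B\subseteq B_{J-1}$, and so, by
Lemma \ref{weight}(i), (ii), and \eqref{aM},
\[4^{-n/r}s_{J+1}\le s_{J-1}\le s(B)\le3\,a(B)\le3\,M_rg(x)\,.\]
This proves \eqref{goal}, and the theorem.
\end{proof}

\subsection{Interpolation between Hardy-Lorentz spaces}
The theorem of Abu-Shammala and Torchinsky is the case $p\le1$ of the
next result.

\begin{theorem}\label{main}
Suppose that $0<p<\infty$, $0<q_1<q<q_2\le\infty$, and
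$1/q=(1-\eta)/q_1+\eta/q_2$. Then
\[(H^{p,q_1},H^{p,q_2})_{\eta,q}=H^{p,q}\,,\]
and the quasinorms are equivalent.
\end{theorem}

\begin{proof}
Take $r=\min(1,p/2)$ and $\varphi$ as above. Both spaces are contained in
$H^{p,\infty}$, so by \eqref{lor} it suffices to show that, for
$f\in H^{p,\infty}$ and $t>0$,
\begin{equation}\label{K}
K(t,f;H^{p,q_1},H^{p,q_2})\sim K(t,Nf;L^{p,q_1},L^{p,q_2})\,.
\end{equation}
If $f=f_1+f_2$, then $Nf=g+h$ with $g=\min(Nf,Nf_1)$ and
$0\le h\le Nf_2$, so the right-hand side does not exceed the left.
Conversely, if $Nf=g+h$ with $g\in L^{p,q_1}$ and $h\in L^{p,q_2}$, apply
Theorem \ref{split} to $|g|$ and $|h|$. By \eqref{HL}, the resulting
decomposition $f=f_1+f_2$ satisfies
\[\|f_1\|_{H^{p,q_1}}+t\,\|f_2\|_{H^{p,q_2}}
\le c\,\big(\|g\|_{p,q_1}+t\,\|h\|_{p,q_2}\big)\,,\]
and \eqref{K} follows on taking the infimum.
\end{proof}

Theorem \ref{main} can also be deduced by reiteration, see
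\cite[Theorem 5.2.4]{BL}, from the formula of C. Fefferman, Rivi\`ere and
Sagher,
\[(H^{p_0},L^\infty)_{\eta,q}=H^{p,q}\,,\quad 1/p=(1-\eta)/p_0\,,\]
see \cite{FRS}. On that route the work lies in this formula, whose proof
rests on the Calder\'on-Zygmund decomposition of a distribution, with its
Whitney cubes and polynomial corrections. Here the formula is a further
consequence of Theorem \ref{split}. Indeed,
$\|Nf\|_\infty\sim\|f\|_\infty$ and $M_r$ is bounded on $L^\infty$, so
for $r<p_0$ the proof of \eqref{K} applies unchanged to the couple
$(H^{p_0},L^\infty)$, and $(L^{p_0},L^\infty)_{\eta,q}=L^{p,q}$ takes the
place of \eqref{lor}. For interpolation of Hardy-Lorentz spaces in other
settings, see \cite{AC}, \cite[Theorem 6.1]{LYY} and
\cite[Section 5.5]{ZAYYY}.

\end{document}
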